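# The two-sample problem for Poisson processes with unbounded intensities: optimal power conditions and exact adaptive rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two independent Poisson processes are observed, and the equality of their intensities $f$ and $g$ is to be tested. The power conditions of Fromont, Laurent and Reynaud-Bouret for kernel-based wild bootstrap tests require bounded intensities. We remove this requirement by attaching to each kernel a new level $\alpha$ test, based on half-space depth. For non-negative kernels, its power condition involves neither a sup norm nor the leading eigenvalues of the kernel. For general kernels, we determine the required signal-to-noise ratio up to universal constants; it contains a term which is the price of not knowing $f+g$. We then aggregate such tests with weights computed from the pooled process. When $f-g$ lies in a Sobolev or anisotropic Nikol'skii-Besov ball and $f+g$ in a ball of $\mathbb L^1\cap\mathbb L^p$, we obtain the minimax and adaptive minimax separation rates for every $p\in[1,\infty]$ and every smoothness, with their dependence on both error probabilities. Adaptation is free if $p<2$ and costs $\sqrt{\ln\ln n}$ if $p\ge2$.

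## 1. Introduction

Let $N^1$ and $N^{-1}$ be independent Poisson processes on a measurable space $\mathbb X$, with intensities $f$ and $g$ with respect to $n\nu$. Here $\nu$ is non-atomic and $\sigma$-finite, and $n$ acts as a sample size. We want to test $(H_0)$ "$f=g$" against $(H_1)$ "$f\ne g$". Throughout, $h=f-g$ is the signal and $s=f+g$ is an unknown nuisance.

Fromont, Laurent and Reynaud-Bouret [12] calibrate the $U$-statistic of a symmetric kernel $K$ by a wild bootstrap. For bounded $f$ and $g$, their Theorem 1 bounds the probability of second kind error by $\beta$ when, for some $r>0$,
$$\|h\|^2\ge\|h-r^{-1}K[h]\|^2+C\,\frac{\ln(2/\alpha)\sqrt{B_K}}{nr\sqrt\beta}+\frac{8\|s\|_\infty}{\beta n},\tag{1.1}$$
with the notation given below. By aggregation they reach the rate $(\ln\ln n/n)^{2\bar\delta/(4\bar\delta+1)}$ over balls of effective smoothness $\bar\delta$, and they conjecture that it is optimal.

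Similar results now exist for permutation tests with i.i.d. samples [4, 18, 20, 22]. Their $\mathbb L^2$ rates assume densities that are bounded or themselves smooth, and the adaptive rates in [20, 22] contain the same factor $\ln\ln n$. The optimal dependence on the error probabilities is known for discrete laws and smooth bounded densities in total variation [9, 13], for bounded reproducing kernels in their own metric [19], and for Gaussian sequences and uniformity testing [17]. The effect of a known null density on one-sample rates is studied in [3], and spectral regularization of bounded kernels in [14]. To our knowledge, no minimax rate is available when $h$ is smooth and $s$ is merely in $\mathbb L^p$.

We improve (1.1) in three ways.

* For non-negative kernels, Theorem 1 gives a power condition which needs no boundedness, is logarithmic in $\alpha$ and $\beta$, and ignores the leading eigenvalues of $K$. These are the eigenvalues that peaks of $s$ make large.
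* For arbitrary symmetric kernels, Theorems 2 and 3 give the exact order of the required signal-to-noise ratio.
* Theorems 4 and 5 give oracle conditions and matching upper and lower bounds on the separation rates for all $p\in[1,\infty]$. For $p=\infty$, they confirm the exponent conjectured in [12], but show that $\ln\ln n$ must be replaced by its square root.

As in [12], a test $\Phi$ is evaluated on a class $\mathcal C$ through its uniform separation rate
$$\rho(\Phi,\mathcal C,\beta)=\inf\Big\{\rho>0:\ \sup_{(f,g)\in\mathcal C,\ \|h\|>\rho}\mathbb P_{f,g}(\Phi=0)\le\beta\Big\}.$$

Section 2 treats single kernels and Section 3 treats aggregation and rates. Section 4 contains the proofs.

We write $\|\cdot\|_p$ for the norm of $\mathbb L^p(\nu)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ when $p=2$. We set $K[u]=\int K(\cdot,y)u(y)\,d\nu_y$ and
$$A_K=\int K[h]^2s\,d\nu,\qquad B_K=\iint K^2(x,y)s(x)s(y)\,d\nu_xd\nu_y,\qquad L=\ln\frac4{\alpha\beta},\qquad \ell=\ln\frac2\beta .$$
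Positive constants $c,C$ may change from line to line. In Section 2 they are universal. The only standing assumptions are $\|s\|_1<\infty$ and $B_K<\infty$.

## 2. Single kernel-based tests

### 2.1. Test statistics

Let $N$ be the pooled process, and give a point $x$ of $N^{\pm1}$ the mark $\varepsilon^0_x=\pm1$. The statistic of [12] is $\sum_{x\ne y}K(x,y)\varepsilon_x^0\varepsilon_y^0$. Its mean and variance are
$$\mathcal E_K=n^2\langle K[h],h\rangle,\qquad V_K=4n^3A_K+2n^2B_K .$$

We use another statistic. Attach to the points independent uniform variables $U_x$ on $[0,1)$. For an integer $m\ge1$, put $M=50m$ and form the *blocks*
$$Y_a=\sum_{x\in N:\ \lfloor MU_x\rfloor=a-1}\varepsilon_x^0\delta_x,\qquad a=1,\dots,M.$$
They are i.i.d. signed measures. Write $Y_a(u)=\int u\,dY_a$ and $KY_a=\int K(\cdot,y)\,dY_a(y)$. Let $\mathcal U_m$ be the linear span of $KY_1,\dots,KY_m$, and define
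$$\hat H_m=\max_{u\in\mathcal U_m}\#\{a>m:\ Y_a(u)>0\},\qquad \hat S_K=\max\{m:\ \hat H_m\ge37m\},$$
with $\max\emptyset=0$. Since $\hat H_m$ is at most the number $|N|$ of points, $\hat S_K$ is finite.

Thus $m$ blocks propose a space of functions, and the other $49m$ blocks vote on whether one of these functions separates $f$ from $g$. The number $49m-\hat H_m$ is a half-space depth in the sense of Tukey [26]. Learning a function on one part of the data and testing it on another is used in [13, 23]. Voting by blocks comes from median-of-means methods [16, 21].

### 2.2. Critical values

Let $\hat S_K^\varepsilon$ be the same statistic computed with i.i.d. Rademacher marks, and let $q^{(N)}_{K,1-\alpha}$ be its $(1-\alpha)$ quantile given $N$. We consider
$$\Phi_{K,\alpha}=\mathbf 1\{\hat S_K>q^{(N)}_{K,1-\alpha}\}.$$
This test uses neither $\beta$ nor any information on $s$.

**Proposition 1.** *The test $\Phi_{K,\alpha}$ is of level $\alpha$, and $q^{(N)}_{K,1-\alpha}\le\ln(1/\alpha)$.*

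### 2.3. Probability of second kind error

The operator $u\mapsto K[us]$ on $\mathbb L^2(s\,d\nu)$ is self-adjoint, and the squares of its eigenvalues sum to $B_K$. We call $K$ *non-negative* if this operator is. This covers projection kernels, reproducing kernels, and approximation kernels with non-negative Fourier transform.

**Theorem 1.** *Let $\alpha,\beta\in(0,1)$. Let $K$ be non-negative with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, and put $B_{K,L}=\sum_{i>L}\lambda_i^2$. Then $\mathbb P_{f,g}(\Phi_{K,\alpha}=0)\le\beta$ as soon as some function $\varphi$ with $|\varphi|\le s$ satisfies*
$$n\langle K[\varphi],h\rangle^2>C\Big(L\int K[\varphi]^2s\,d\nu+\sqrt{LB_{K,L}}\,\langle K[\varphi],\varphi\rangle\Big).\tag{2.1}$$

*Comments.*

1. Take $\varphi=h$. Since $A_K\le\lambda_1\langle K[h],h\rangle$, condition (2.1) holds when $\mathcal E_K>Cn(\sqrt{LB_K}+L\lambda_1)$. This has the form of the Hanson–Wright bound for Gaussian quadratic forms. Since $\lambda_1\le\sqrt{B_K}$, it is implied by (1.1) for all $\alpha,\beta$, up to a universal factor.

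2. Condition (2.1) is weaker still. The first $\lfloor L\rfloor$ eigenvalues are absent, and $\varphi$ may be chosen to avoid the peaks of $s$, although the test does not know where they are. This freedom changes an exponent in Theorem 5.

For general $K$, let $-\lambda_K^-$ be the most negative eigenvalue, with $\lambda_K^-=0$ if there is none. Put $\Lambda_K=n\lambda_K^-$, so that $\Lambda_K\le\sqrt{V_K}$.

**Theorem 2.** *Let $\alpha,\beta\in(0,1)$ and let $K$ be symmetric. Then $\mathbb P_{f,g}(\Phi_{K,\alpha}=0)\le\beta$ as soon as $\mathcal E_K>0$ and*
$$\mathcal E_K^2\ge CL\Big(V_K+\Lambda_K\min\{L\Lambda_K,\ \ell\sqrt{V_K}\}\Big).\tag{2.2}$$

**Corollary 1.** *Suppose that $h,K[h]\in\mathbb L^2(\nu)$, and let $\omega$ satisfy $A_K\le\omega\|K[h]\|^2$, for instance $\omega=\|s\|_\infty$. The same conclusion holds if, for some $r>0$,*
$$\|h\|^2>\|h-r^{-1}K[h]\|^2+C\,\frac{\sqrt{LB_K}+L\lambda_K^-}{nr}+C\,\frac{L\omega}n .$$

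No test improves on (2.2) for all kernels, whatever the ratio $\Lambda_K/\sqrt{V_K}$.

**Theorem 3.** *Let $\nu$ be the Lebesgue measure on $\mathbb R$, $\alpha,\beta\in(0,1/4]$ and $\gamma\in[0,1]$. There is a bounded symmetric kernel $K$ with the following property. For every level $\alpha$ test $\Phi$, some pair $(f,g)$ with $s\le1$ satisfies $\mathbb P_{f,g}(\Phi=0)>\beta$, although*
$$\mathcal E_K>0,\qquad\Lambda_K\le\gamma\sqrt{V_K},\qquad\mathcal E_K^2\ge cLV_K\big(1+\gamma\min\{L\gamma,\ell\}\big).$$

*Comments.*

1. The critical ratio $\mathcal E_K/\sqrt{V_K}$ is therefore of order $\sqrt L$ over non-negative kernels, and of order $\sqrt{L\ell}$ over all symmetric kernels.

2. The term in $\Lambda_K$ is due to the nuisance. If $s$ were known, one could replace $K$ by its positive part on $\mathbb L^2(s\,d\nu)$. This does not decrease $\mathcal E_K$, does not increase $V_K$, and makes $\Lambda_K$ zero.

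3. Only orders of magnitude are claimed to be optimal, and our constants are large. Computing $\hat H_m$ by enumeration takes time exponential in $m$. The proofs use a single value of $m$, of order $L$.

## 3. Multiple testing procedures

### 3.1. Description of the procedure

From now on $\nu$ is the Lebesgue measure on $\mathbb R^d$ and $n\ge16$. For $j\in\mathbb N^d$, let $\mathcal D_j$ be the partition into dyadic boxes with sides $2^{-j_1},\dots,2^{-j_d}$. Put $D_j=2^{j_1+\dots+j_d}$ and
$$K_j(x,y)=D_j\sum_{Q\in\mathcal D_j}\mathbf 1_Q(x)\mathbf 1_Q(y).$$
Then $K_j[u]=\Pi_ju$, where $\Pi_j$ averages over the boxes. Let $\mathcal J=\{j:\ D_j\le1\vee n^2/(4\ln^6n)\}$.

Since the calibration is conditional on $N$, the weights of a multiple test may depend on $N$. We use this to spend the level on the scales where the noise is large. Set
$$\hat\mu_j=n^{-1}D_j\max_{Q\in\mathcal D_j}N(Q)$$
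if this maximum is at least $\ln^2n$, and $\hat\mu_j=0$ otherwise. For an integer $b\ge1$, let $t_b$ be the smallest $t\in[1/2,1]$ such that $\sum_{j\in\mathcal J}(\hat\mu_jD_j^{-t})^4\le b$. Define $w_j$ by
$$e^{-w_j}=\frac1{2|\mathcal J|}+\sum_b\frac{(\hat\mu_jD_j^{-t_b})^4}{4b^3},$$
omitting the $b$ for which $t_b$ does not exist. Then $\sum_je^{-w_j}\le1$. The test $\Phi^{(1)}_\alpha$ rejects when $\hat S_{K_j}>q^{(N)}_{K_j,1-\alpha e^{-w_j}}$ for some $j\in\mathcal J$.

The endpoint $p=1$ is handled by a second test. Let
$$\hat Z=\max_{j\in\mathcal J}\Big(\sum_{Q\in\mathcal D_j}\big(N^1(Q)-N^{-1}(Q)\big)^2\Big)^{1/2},$$
and let $\Phi_\alpha^{(2)}$ reject when $\hat Z$ exceeds its wild bootstrap $(1-\alpha)$ quantile given $N$. Our procedure is
$$\Psi_\alpha=\max\big(\Phi^{(1)}_{\alpha/2},\Phi^{(2)}_{\alpha/2}\big).$$
A union bound given $N$ shows that it is of level $\alpha$.

### 3.2. Oracle type conditions

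For $p\in[1,\infty]$ and $x\ge1$, put
$$v_j(x)=\begin{cases}xD_j^{1/p}/n,&p\le2,\\[2pt] \sqrt{xD_j}/n+\min\big\{xD_j^{1/p}/n,\ (x/n)^{\frac{p-2}{p-1}}\big\},&p>2,\end{cases}\qquad L_p=\begin{cases}L,&p<2,\\ L+\sqrt{\ln\ln n},&p=2,\\ L+\ln\ln n,&p>2.\end{cases}$$
For $p=\infty$ the minimum is $x/n$.

**Theorem 4.** *Assume that $L\le n$, $h\in\mathbb L^2$ and $\max(\|s\|_1,\|s\|_p)\le R'$. There is $C=C(d,p,R')$ such that:*

*(i) for every $j\in\mathbb N^d$, $\mathbb P_{f,g}(\Phi_{K_j,\alpha}=0)\le\beta$ if $\|h\|^2>\|h-\Pi_jh\|^2+Cv_j(L)$;*

*(ii) $\mathbb P_{f,g}(\Psi_\alpha=0)\le\beta$ if $\|h\|^2>\min_{j\in\mathcal J}\big\{\|h-\Pi_jh\|^2+Cv_j(L_p)\big\}$.*

*Comment.* The oracle conditions of [12] always pay for the weights. Here, when $p<2$, aggregation costs only a constant, even though $\Psi_\alpha$ does not know $p$.

### 3.3. Uniform separation rates

Let $\delta\in(0,\infty)^d$ and $1/\bar\delta=\sum_i1/\delta_i$, and let $l_i$ be the largest integer strictly below $\delta_i$. The Nikol'skii-Besov ball consists of the $h\in\mathbb L^1\cap\mathbb L^2$ whose weak derivatives satisfy
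$$\|\partial_i^{l_i}h(\cdot+v\mathbf e_i)-\partial_i^{l_i}h\|\le R|v|^{\delta_i-l_i}\qquad(v\in\mathbb R,\ i\le d),$$
where $\mathbf e_i$ is the $i$th coordinate vector. When all $\delta_i$ are equal, the Sobolev ball is defined by $\int|u|^{2\delta_1}|\hat h(u)|^2du\le(2\pi)^dR^2$. For either kind of ball, let $\mathcal C_{\delta,p}$ be the set of pairs $(f,g)$ with $h$ in the ball and $\max(\|s\|_1,\|s\|_p)\le R'$. Put
$$\delta^*=\max\Big(\bar\delta,\frac12-\frac1p\Big),\qquad\psi_{\delta,p}(x,y)=\Big(\frac{\sqrt x}n\Big)^{\frac{2\bar\delta}{4\bar\delta+1}}+\Big(\frac yn\Big)^{\frac{\delta^*}{2\delta^*+1/p}}.$$

**Theorem 5.** *Let $p\in[1,\infty]$, $\alpha,\beta\in(0,1/4]$ and $L\le n$. The following hold with constants depending only on $(d,\delta,p,R,R')$.*

*(i) The infimum of $\rho(\Phi,\mathcal C_{\delta,p},\beta)$ over level $\alpha$ tests lies between $c\,\psi_{\delta,p}(L,L)$ and $C\psi_{\delta,p}(L,L)$.*

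*(ii) $\rho(\Psi_\alpha,\mathcal C_{\delta,p},\beta)\le C\psi_{\delta,p}(L+\ln\ln n,L)$.*

*(iii) For every level $\alpha$ test $\Phi$, there is $\gamma\in[1,2]$ with $\rho(\Phi,\mathcal C_{\gamma\delta,p},\beta)\ge c\,\psi_{\gamma\delta,p}(L+\ln\ln n,L)$.*

*Comments.*

1. For fixed $\alpha$ and $\beta$, the rates are as follows.

| | minimax | adaptive minimax |
|---|---|---|
| $1\le p<2$ | $n^{-p\bar\delta/(2p\bar\delta+1)}$ | $n^{-p\bar\delta/(2p\bar\delta+1)}$ |
| $2\le p\le\infty$ | $n^{-2\bar\delta/(4\bar\delta+1)}$ | $(\sqrt{\ln\ln n}/n)^{2\bar\delta/(4\bar\delta+1)}$ |

The usual rate thus holds exactly when $p\ge2$. The loss $\sqrt{\ln\ln n}$ is the one found in one-sample problems [11, 15, 24].

2. The Hanson–Wright type condition in the first comment on Theorem 1 would give $\bar\delta$ in place of $\delta^*$. This is not optimal when $\bar\delta<1/2-1/p$ and the errors are small.

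## 4. Proofs

### 4.1. Proof of Proposition 1

Under $(H_0)$ the marks are i.i.d. Rademacher given $N$ [12, Proposition 1]. This gives the level.

Now take Rademacher marks, and condition on $N$, on the $U_x$ and on the marks of the first $m$ blocks. The vectors $x_a=(Y_a(KY_b))_{b\le m}$, $a>m$, are independent and symmetric. We may thus multiply them by independent signs $\tau_a$ and condition on the $x_a$.

The maximum over $v\in\mathbb R^m$ of $\#\{a:\tau_a\,x_a\cdot v>0\}$ is attained outside the hyperplanes $x_a^\perp$, $x_a\ne0$. These cut $\mathbb R^m$ into at most $\sum_{i\le m}\binom{49m}i\le(49e)^m$ cells. On each cell the count is binomial with parameter $1/2$ and at most $49m$ trials. By Hoeffding's inequality, the maximum reaches $37m$ with probability at most
$$(49e)^m\exp\big(-2(12.5)^2m/49\big)\le e^{-1.48m}.$$
Summing over $m\ge t$ gives $\mathbb P(\hat S_K^\varepsilon\ge t\mid N)\le e^{-t}$ for $t>0$. ∎

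### 4.2. Two lemmas

Statements like the next one are used in robust estimation [10]. We prove it by the barrier method of [2], in the random form of [25] and with a weighted potential as in [5].

**Lemma 1.** *Let $\xi_1,\dots,\xi_m$ be i.i.d. in a separable Hilbert space, with $\Sigma=\mathbb E\,\xi_1\otimes\xi_1$ of finite trace. With probability at least $1-e^{-m/20000}$, some set $J$ of at least $0.99m$ indices satisfies*
$$\Big\|\sum_{b\in J}v_b\xi_b\Big\|^2\le400\,(\operatorname{tr}\Sigma+m\|\Sigma\|_{op})\,|v|^2\qquad\text{for all }v\in\mathbb R^J.$$

*Proof.* Assume $\Sigma\ne0$. Put $\Delta=400\|\Sigma\|_{op}$, $u_b=400\operatorname{tr}\Sigma+b\Delta$ and $\phi(u,S)=\operatorname{tr}(\Sigma(u-S)^{-1})$. We examine the vectors in turn. Let $S_b$ be the sum of the $\xi\otimes\xi$ kept up to step $b$. We maintain $\|S_b\|_{op}<u_b$ and $\phi(u_b,S_b)\le1/400$, which hold for $b=0$.

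At step $b$, let $S=S_{b-1}$, $G=(u_b-S)^{-1}$ and $\kappa=\Delta\operatorname{tr}(\Sigma G^2)>0$. The resolvent identity gives $\phi(u_b,S)\le\phi(u_{b-1},S)-\kappa$. Keep $\xi=\xi_b$ if
$$\chi:=\langle\xi,G\xi\rangle+\kappa^{-1}\langle\xi,G\Sigma G\xi\rangle<1.$$
In that case $\langle\xi,G\xi\rangle<1$, so $\|S+\xi\otimes\xi\|_{op}<u_b$. The Sherman–Morrison formula gives
$$\phi(u_b,S+\xi\otimes\xi)=\phi(u_b,S)+\frac{\langle\xi,G\Sigma G\xi\rangle}{1-\langle\xi,G\xi\rangle}\le\phi(u_b,S)+\kappa .$$
Both properties are therefore preserved, whether or not $\xi$ is kept.

Given the past, the mean of $\chi$ is $\operatorname{tr}(\Sigma G)+\kappa^{-1}\operatorname{tr}(\Sigma G\Sigma G)\le1/400+1/400$. Each vector is thus discarded with conditional probability at most $1/200$. By the Azuma–Hoeffding inequality, more than $m/100$ are discarded with probability at most $e^{-m/20000}$. The bound $\|S_m\|_{op}\le u_m$ is the claim. ∎

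Put $d\sigma=ns\,d\nu$ and $\eta=h/s$, with $0/0=0$. Write $(\cdot,\cdot)$ and $\|\cdot\|_\sigma$ for the scalar product and norm of $\mathbb L^2(\sigma)$, and identify kernels with integral operators on this space. Then
$$\mathcal E_K=(K\eta,\eta),\qquad V_K=4\|K\eta\|_\sigma^2+2\|K\|_{HS}^2,\qquad K\succeq-\Lambda_K .$$
A block $Y$ satisfies, for $u\in\mathbb L^2(\sigma)$,
$$\mathbb E\,Y(u)=(u,\eta)/M,\qquad\operatorname{Var}Y(u)=\|u\|_\sigma^2/M.\tag{4.1}$$

The next lemma says that the test may correct a function of $\mathcal U_m$ by an element of an unknown low-dimensional space.

**Lemma 2.** *There is a universal $c_0\in(0,1/20000]$ with the following property. Suppose that $K=\sum_{i=0}^ke_i\otimes e_i+\Gamma$, where $e_i\in\mathbb L^2(\sigma)$ and, for some $\theta>0$,*
$$k+2\le c_0m,\qquad\Gamma\eta=0,\qquad\|\Gamma\|_{op}\le\theta,\qquad\|\Gamma\|_{HS}^2\le m\theta^2 .$$
*Write $e_z=\sum_iz_ie_i$. Let $\Omega$ be an event, determined by $Y_1,\dots,Y_m$, on which there are $u_0\in\mathcal U_m$ and $z\in\mathbb R^{k+1}$ such that $y=u_0+e_z$ satisfies*
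$$(y,\eta)>\sqrt M\,\big(4\|y\|_\sigma+60\sqrt\theta\,|z|\big).\tag{4.2}$$
*Then $\mathbb P(\hat S_K<m)\le\mathbb P(\Omega^c)+10e^{-c_0m}$.*

*Proof.* Let $Y$ be a new block, and let $\mathbb P'$ denote probability over $Y$ alone. We introduce two events.

First, put $\xi_b=\Gamma Y_b$. Since $(\xi_b,u)=Y_b(\Gamma u)$ and $\Gamma\eta=0$, we have $(\xi_b,\eta)=0$ almost surely. By (4.1), $\mathbb E\,\xi_b\otimes\xi_b=\Gamma^2/M$. Outside an event of probability $e^{-c_0m}$, Lemma 1 gives $J\subset\{1,\dots,m\}$ with $|J|\ge0.99m$ and
$$\Big\|\sum_{b\in J}v_b\xi_b\Big\|_\sigma\le4\theta|v|\qquad\text{for all }v.\tag{4.3}$$

Second, put $F(Y)=(Y(e_i))_{0\le i\le k}$. On a class of VC dimension $v\le m$, empirical and true probabilities differ by more than $t$ with probability at most $8(em/v)^ve^{-mt^2/32}$ [8, Chapters 12–13]. Half-spaces of $\mathbb R^{k+1}$ have VC dimension $k+2$. So, for $c_0$ small and outside an event of probability $8e^{-c_0m}$, every open half-space $H$ satisfies
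$$\mathbb P'(F(Y)\in H)\le m^{-1}\#\{b\le m:F(Y_b)\in H\}+0.01.\tag{4.4}$$

Fix $Y_1,\dots,Y_m$ such that (4.2)–(4.4) hold. Let $\mathbf F$ be the matrix with rows $F(Y_b)$, $b\in J$, and set
$$v=(\mathbf F\mathbf F^\top+\theta I)^{-1}\mathbf Fz,\qquad z'=z-\mathbf F^\top v,\qquad\tau=|z|\sqrt{\theta/m}.$$
Then $\mathbf Fz'=\theta v$. Also $|v|\le|z|/(2\sqrt\theta)$, because $x/(x^2+\theta)\le1/(2\sqrt\theta)$. The function $u=u_0+\sum_Jv_bKY_b$ belongs to $\mathcal U_m$, and
$$u=y-e_{z'}+\zeta,\qquad\zeta=\sum_Jv_b\xi_b .$$
We control the three terms.

* By (4.1) and Chebyshev's inequality, $Y(y)\ge(y,\eta)/M-4\|y\|_\sigma/\sqrt M$ with $\mathbb P'$-probability at least $15/16$.
* We have $|\mathbf Fz'|^2\le m\tau^2/4$. Hence $|Y_b(e_{z'})|>5\tau$ for at most $0.01m$ indices in $J$, and for at most $0.02m$ indices in all. Applying (4.4) to two half-spaces gives $\mathbb P'(|Y(e_{z'})|>5\tau)\le0.04$.
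* The variable $Y(\zeta)$ is centered, and by (4.3) its variance is at most $0.08\tau^2$. Hence $\mathbb P'(|Y(\zeta)|>3\tau)\le0.01$.

Since $8\tau\le60\sqrt\theta|z|/\sqrt M$, condition (4.2) gives $\mathbb P'(Y(u)>0)\ge7/8$. The last $49m$ blocks are independent of the first $m$. By Hoeffding's inequality, at least $37m$ of them satisfy $Y_a(u)>0$, except with probability at most $e^{-m}$. ∎

In the next two proofs we take $m=\lceil6L/c_0\rceil$. Then $m>\ln(1/\alpha)$, $M\le CL$ and $10e^{-c_0m}\le\beta/2$. Also $k+2\le c_0m$ whenever $k\le2\lceil L\rceil$. By Proposition 1, it suffices to apply Lemma 2 with $\mathbb P(\Omega^c)\le\beta/2$.

When $\mathcal E_K>0$, we set
$$e_0=K\eta/\sqrt{\mathcal E_K},\qquad K^\circ=K-e_0\otimes e_0 ,$$
so that $K^\circ\eta=0$. For $i\ge1$ we take $e_i=\sqrt{\lambda_i^\circ}\,\phi_i$, where $\lambda_1^\circ\ge\lambda_2^\circ\ge\cdots$ are the positive eigenvalues of $K^\circ$ and the $\phi_i$ are orthonormal eigenfunctions. If these are exhausted, $e_i=0$. Then $(e_i,\eta)=0$ for $i\ge1$, and hence $\Gamma\eta=0$ for every choice of $k$.

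### 4.3. Proof of Theorem 1

Put $w=\varphi/s$ and $B=n^2B_{K,L}$. Since (2.1) is strict, some $\theta>\sqrt{B/L}$ satisfies
$$(Kw,\eta)^2>CL\big(\|Kw\|_\sigma^2+\theta\,(Kw,w)\big).\tag{4.5}$$
Changing the sign of $w$ if needed, we assume $(Kw,\eta)>0$. The Cauchy–Schwarz inequality for $K$ gives $\mathcal E_K>0$ and $0\preceq K^\circ\preceq K$. Hence $\lambda_i^\circ\le n\lambda_i$.

Take $k=2\lceil L\rceil$. Then $\Gamma\succeq0$ and $\|\Gamma\|_{HS}^2\le B\le m\theta^2$. At least $L$ integers lie in $(L,k+1]$, so $\|\Gamma\|_{op}^2\le B/L\le\theta^2$.

Let $u_0=0$ and $z_i=(e_i,w)$, so that $y=Kw-\Gamma w$. We have $|z|^2+(\Gamma w,w)=(Kw,w)$ and $\|\Gamma w\|_\sigma^2\le\theta(\Gamma w,w)$. Therefore
$$(y,\eta)=(Kw,\eta),\qquad\|y\|_\sigma\le\|Kw\|_\sigma+\sqrt{\theta(Kw,w)},\qquad|z|^2\le(Kw,w).$$
For $C$ large, (4.5) implies (4.2), with $\Omega$ the whole space. ∎

### 4.4. Proofs of Theorem 2 and Corollary 1

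Multiplying $K$ by a positive number changes neither the test nor (2.2), so we assume $\mathcal E_K=L$. Write the constant in (2.2) as $\epsilon^{-2}$, with $\epsilon<1$ small, and drop the index $K$. Then
$$V\le\epsilon^2L,\qquad\min\{L\Lambda^2,\ \ell\Lambda\sqrt V\}\le\epsilon^2L.\tag{4.6}$$
It follows that $\|e_0\|_\sigma\le\epsilon$ and $\|K^\circ\|_{HS}\le\|K\|_{HS}+\|K\eta\|_\sigma\le\sqrt V$.

Put $\theta=2\max(\Lambda,\epsilon)$, so that $K^\circ\succeq-\theta$. Let $k$ be the number of eigenvalues of $K^\circ$ above $\theta$. Then $k\le V/\theta^2\le L$, $\|\Gamma\|_{op}\le\theta$ and $\|\Gamma\|_{HS}^2\le V\le m\theta^2$.

*Case $\Lambda\le\epsilon$.* Take $u_0=0$ and $z=(\sqrt L,0,\dots,0)$, so that $y=K\eta$. Then $(y,\eta)=L$, $\|y\|_\sigma\le\epsilon\sqrt L$ and $\sqrt\theta|z|=\sqrt{2\epsilon L}$. So (4.2) holds for small $\epsilon$.

*Case $\Lambda>\epsilon$.* Now (4.6) forces $\ell\theta\sqrt V\le2\epsilon^2L$. Define $W:\mathbb L^2(\sigma)\to\mathbb R\oplus\mathbb R^k\oplus\mathbb L^2(\sigma)$ by
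$$Wu=\big((e_0,u),\ \sqrt\theta\,(e_i,u)_{1\le i\le k},\ \Gamma u\big).$$
Then $W^*W=e_0\otimes e_0+\theta\sum_{i=1}^ke_i\otimes e_i+\Gamma^2$. Using $\theta<\lambda_i^\circ\le\sqrt V$ for $1\le i\le k$, we get
$$\operatorname{tr}W^*W\le\epsilon^2+V\le2\epsilon^2L,\qquad\ell\|W^*W\|_{op}\le\ell(\epsilon^2+\theta\sqrt V)\le3\epsilon^2L.$$
For a block, define likewise $WY=(Y(e_0),\sqrt\theta\,(Y(e_i))_{1\le i\le k},\Gamma Y)$. By (4.1), $M\,WY_b$ has mean $W\eta=(\sqrt L,0,0)$ and covariance $M\,WW^*$.

Among the first $m$ blocks, form $m'=\lceil\ell/c_0\rceil\le m$ disjoint groups of size $\lfloor m/m'\rfloor$. The group averages of $M\,WY_b-W\eta$ are i.i.d. and centered, with covariance at most $100m'\,WW^*$. Apply Lemma 1 to them, with $v_b=1/|J|$. On an event $\Omega$ of probability at least $1-e^{-\ell}=1-\beta/2$, we obtain a linear combination $\bar Y$ of $Y_1,\dots,Y_m$ such that
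$$\|W\bar Y-W\eta\|\le C_1\epsilon\sqrt L,$$
with $C_1$ universal.

Take $u_0=K\bar Y$ and $z=-(0,\bar Y(e_1),\dots,\bar Y(e_k))$. Then $y=\bar Y(e_0)e_0+\Gamma\bar Y$, and
$$(y,\eta)\ge(1-C_1\epsilon)L,\qquad\|y\|_\sigma\le(1+2C_1)\epsilon\sqrt L,\qquad\sqrt\theta|z|\le C_1\epsilon\sqrt L.$$
Again (4.2) holds for small $\epsilon$. This proves Theorem 2.

For Corollary 1, we use, as in [12], the identity
$$2r^{-1}\langle K[h],h\rangle=\|h\|^2-\|h-r^{-1}K[h]\|^2+r^{-2}\|K[h]\|^2 .$$
Moreover $r^{-2}\|K[h]\|^2+CL\omega/n\ge2r^{-1}\sqrt{CLA_K/n}$. Hence $\mathcal E_K>\frac C2(n\sqrt{LB_K}+L\Lambda_K)+\sqrt{CLn^3A_K}$, which implies (2.2) for $C$ large. ∎

### 4.5. Proof of Theorem 3

**The alternatives.** Put $a=L/12$ and $b=\ell/12$. Let $T$ be large and let $q\ge2T^2/\beta$ be an integer. Choose disjoint intervals $I$, $(I_\omega)_{\omega\in\{\pm1\}^q}$ and $G_1,\dots,G_q$, of $n\nu$-measure $a$, $b$ and $T/q$ respectively. Let $G=\bigcup G_i$. Under the alternative $P_\omega$, $s$ is the indicator of $I\cup I_\omega\cup G$, with $\eta=1$ on $I\cup I_\omega$ and $\eta=\omega_i$ on $G_i$.

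Let $P^*$ correspond to $f=\mathbf 1_I+\mathbf 1_G/2$ and $g=\mathbf 1_G/2$. Under $P_\omega$, the interval $I_\omega$ is empty with probability $e^{-b}$. Some $G_i$ contains two points with probability at most $T^2/(2q)\le\beta/4$. Otherwise, for uniform $\omega$, the marks in $G$ are i.i.d. Rademacher. Hence
$$2^{-q}\sum_\omega P_\omega(\Phi=0)\ge e^{-b}P^*(\Phi=0)-\beta/4 .$$
Note that $e^{-b}\ge\beta^{1/8}$ and $e^a\le(\alpha\wedge\beta)^{-1/4}$.

* If $\alpha\le\beta$, compare $P^*$ with the null $f=g=\mathbf 1_{I\cup G}/2$. The likelihood ratio has second moment $e^a$, so $P^*(\Phi=1)\le\sqrt{\alpha e^a}\le\alpha^{3/8}\le0.6$.
* If $\beta<\alpha$, note that $P^*$ conditioned on $N(I)=0$ is a null law. So $P^*(\Phi=0)\ge\frac34e^{-a}\ge\frac34\beta^{1/4}$.

In both cases $e^{-b}P^*(\Phi=0)\ge1.3\beta$. Thus $P_\omega(\Phi=0)>\beta$ for some $\omega$.

**The kernel.** If $\gamma\min(L\gamma,\ell)\le1$, take $K=\mathbf 1_{I\times I}$. Then $\Lambda_K=0$ and $\mathcal E_K^2/V_K=a^2/(4a+2)\ge cL$.

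Otherwise put $t=\sqrt{b/a}\le1$, $x=\frac12\min(\gamma,t\sqrt\gamma)$ and $\tau=x\sqrt a/(t\sqrt T)$. Under $P_\omega$, the functions
$$\mathbf 1_I/\sqrt a,\qquad\mathbf 1_{I_\omega}/\sqrt b,\qquad\sum_i\omega_i\mathbf 1_{G_i}/\sqrt T$$
are orthonormal in $\mathbb L^2(\sigma)$. Define $K$ on $(I\cup I_\omega\cup G)^2$ by its matrix in this system,
$$\begin{pmatrix}x+t^2&-x/t-t&0\\-x/t-t&1&\tau\\0&\tau&0\end{pmatrix}.$$
On $(I\cup G)^2$ these definitions do not depend on $\omega$. They therefore give a single kernel, which we extend by zero.

The coordinates of $\eta$ are $(\sqrt a,t\sqrt a,\sqrt T)$, so those of $K\eta$ are $(0,0,xa/\sqrt T)$. Hence $\mathcal E_K=xa$, and $2\le V_K\le16$ for large $T$. The upper left $2\times2$ block has determinant $-x-x^2/t^2$ and largest eigenvalue at least $1$. So, for large $T$,
$$\Lambda_K\le x+x^2/t^2+\tau\le3\gamma/4+\tau\le\gamma\sqrt{V_K}.$$
Finally $\mathcal E_K^2=L\gamma\min(L\gamma,\ell)/576$. ∎

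### 4.6. Proof of Theorem 4

Let $s_Q$ be the average of $s$ on $Q$, and let $\mu_j=\max_{Q\in\mathcal D_j}s_Q$. We have $B_{K_j}=\sum_Qs_Q^2$. Jensen's inequality gives
$$\mu_j\le R'D_j^{1/p},\qquad B_{K_j}\le R'^2D_j\ \ (p\ge2),\qquad B_{K_j}\le R'^p\mu_j^{2-p}D_j\ \ (p\le2).\tag{4.7}$$

**Part (i).** For $T>0$, take $\varphi=h\mathbf 1\{\Pi_js\le T\}$ and $u=\Pi_j\varphi$. Then $\langle u,h\rangle=\langle u,\varphi\rangle=\|u\|^2$ and $\int u^2s\,d\nu\le T\|u\|^2$. Since $|\Pi_jh|\le\Pi_js$, condition (2.1) holds when
$$\|h\|^2>\|h-\Pi_jh\|^2+\int_{\{\Pi_js>T\}}(\Pi_js)^2d\nu+C\,\frac{\sqrt{LB_{K_j}}+LT}n.\tag{4.8}$$
For $T=\mu_j$ the integral vanishes. For $2<p<\infty$ it is at most $R'^pT^{2-p}$, and we may also take $T=(n/L)^{1/(p-1)}$. With (4.7), this proves (i).

**Part (ii), $p>1$.** Fix $j\in\mathcal J$ and a number $\bar w\ge0$ with $\mathbb P(w_j>\bar w)\le\beta/2$. When $w_j\le\bar w$, the test $\Psi_\alpha$ rejects whenever $\Phi_{K_j,\alpha e^{-\bar w}/2}$ does. So (4.8), with $L+\bar w$ in place of $L$ and a larger $C$, is sufficient.

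One can always take $\bar w=\ln(2|\mathcal J|)\le C\ln\ln n$. This settles $p>2$. It also settles $p\le2$ when $L\ge\ln\ln n$ or $n$ is bounded. Assume from now on that $1<p\le2$, that $n$ is large and that $L<\ln\ln n$. In particular $\beta\ge1/\ln n$.

We need the following Hardy–Littlewood type inequality, which says that few scales can be noisy:
$$\sum_{j\in\mathbb N^d}\sum_{Q\in\mathcal D_j}\big(|Q|^{1/p}s_Q\big)^4\le C(p,d)\|s\|_p^4.\tag{4.9}$$
For $d=1$, let $s^*$ be the dyadic maximal function and let $a_k$ be the measure of $\{s^*>2^k\}$. Among the intervals with $2^k<s_Q\le2^{k+1}$, at most $a_k/l$ have length $l$, and none is longer than $a_k$. So $\sum|Q|^{4/p}\le2a_k^{4/p}$ over these intervals. The left side of (4.9) is then at most
$$32\Big(\sum_{k\in\mathbb Z}2^{kp}a_k\Big)^{4/p}\le C\|s^*\|_p^4,$$
and Doob's inequality concludes. For $d>1$, apply this bound in the first variable, exchange the $\ell^4$ and $\mathbb L^p$ norms by Minkowski's inequality (as $p\le4$), and use induction on $d$.

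Next we compare $\hat\mu_i$ with $\mu_i$. Let $x_i=\max(8n\mu_i/D_i,\ln^2n)$. For $Q\in\mathcal D_i$, the Poisson tail bound gives
$$\mathbb P(N(Q)\ge x_i)\le(e\sigma(Q)/x_i)^{x_i}\le\sigma(Q)\,2^{-\ln^2n}.$$
Thus $\hat\mu_i\le8\mu_i$ for all $i\in\mathcal J$, except with probability at most $|\mathcal J|\,nR'2^{-\ln^2n}\le\beta/4$. On this event, (4.9) gives $t_{b_0}\le1/p$ for some $b_0=b_0(d,p,R')$.

Put $a=\mu_jD_j^{-1/p}\le R'$. If $a>1/\ln n$, the heaviest box of $\mathcal D_j$ has mean count $naD_j^{1/p-1}\ge2\ln^2n$, by the definition of $\mathcal J$. Then $\hat\mu_j\ge\mu_j/2$, except with probability at most $e^{-(\ln^2n)/4}\le\beta/4$. On both events, $e^{-w_j}\ge a^4/(64b_0^3)$. Whether or not $a>1/\ln n$, we may therefore take
$$\bar w=C\min\{\ln\ln n,\ \ln(e+1/a)\}.$$
Since $a\bar w\le C$, we get $(L+\bar w)\mu_j\le CLD_j^{1/p}$. If $p<2$, then also $a^{2-p}\bar w\le C$, and (4.7) gives $(L+\bar w)B_{K_j}\le CLD_j^{2/p}$. If $p=2$, it gives $(L+\bar w)B_{K_j}\le C(L+\ln\ln n)D_j$. Condition (4.8) with $T=\mu_j$ now yields (ii).

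**Part (ii), $p=1$.** Condition on $N$ and take Rademacher marks. The squared statistic at scale $j$ is $|N|+\sum_{x\ne y}\varepsilon_x\varepsilon_yG_j(x,y)$, where $G_j$ indicates that $x$ and $y$ share a box of $\mathcal D_j$. Let $\pi_i(t)\in[0,|N|^2]$ count the ordered pairs of distinct points whose $i$th coordinates share a dyadic interval of length $2^{-t}$. As these intervals are nested,
$$\|G_j-G_{j'}\|_{HS}^2\le\sum_i|\pi_i(j_i)-\pi_i(j_i')|.$$
The $G_j$ are thus covered by $(1+d/\epsilon^2)^d$ balls of radius $\epsilon|N|$.

The sub-exponential Orlicz norm of a Rademacher chaos of order two is at most a constant times the Hilbert–Schmidt norm of its matrix [7, Corollary 3.2.6]. For such increments, the expected maximal increment is at most a constant times the integral of the metric entropy [27, Corollary 2.2.5]. Hence $\mathbb E[(\hat Z^\varepsilon)^2\mid N]\le C(d)|N|$. Changing one sign changes $\hat Z^\varepsilon$ by at most $2$. By the bounded differences inequality, the critical value is at most $C\sqrt{|N|L}$.

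Under the alternative, let $u=\Pi_jh/(\sqrt{D_j}\,\|\Pi_jh\|)$. The squares of its values on the boxes sum to one. So $|u|\le1$ and $\hat Z\ge\int u\,(dN^1-dN^{-1})$. Bernstein's inequality for Poisson integrals and $L\le n$ give, with probability at least $1-2e^{-L}\ge1-\beta$,
$$|N|\le Cn,\qquad\hat Z\ge n\|\Pi_jh\|/\sqrt{D_j}-C\sqrt{nL}.$$
On this event $\Phi^{(2)}_{\alpha/2}$ rejects as soon as $\|\Pi_jh\|^2>CLD_j/n$. ∎

### 4.7. Proof of the upper bounds in Theorem 5

In both balls, for all $t>0$ and $i\le d$,
$$(2\pi)^{-d}\int_{|u_i|>t}|\hat h(u)|^2du\le4R^2t^{-2\delta_i}.$$
This is immediate for Sobolev balls. For Nikol'skii-Besov balls, apply Plancherel's formula to the squared defining inequality and average over $v\in[0,2/t]$. The average of $|e^{\mathrm ivu_i}-1|^2$ is at least $1$ when $|u_i|>t$.

Let $h_0$ be the part of $h$ with frequencies $|u_i|\le2^{j_i}/(8\sqrt d)$ for all $i$. Poincaré's inequality on each box gives $\|h_0-\Pi_jh_0\|^2\le\sum_i4^{-j_i}\|\partial_ih_0\|^2\le\|h\|^2/64$. Hence
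$$\|h-\Pi_jh\|\le\|h\|/8+C\max_i2^{-j_i\delta_i}.\tag{4.10}$$
That histograms suffice for testing at any smoothness is an observation of Ingster; see [1].

Let $x\in\{L,L_p\}$ and $\rho=\psi_{\delta,p}(x,x)\le3$. Take $j_i=\lfloor\delta_i^{-1}\log_2^+(1/\rho)\rfloor$. Then $2^{-j_i\delta_i}\le C\rho$ and $D_j\le C\rho^{-1/\bar\delta}$. The definition of $\rho$ gives:

* $\sqrt{xD_j}/n\le C\rho^2$ in all cases;
* $xD_j^{1/p}/n\le C\rho^2$ if $\delta^*=\bar\delta$;
* $(x/n)^{(p-2)/(p-1)}\le\rho^2$ if $\delta^*>\bar\delta$.

Thus $v_j(x)\le C\rho^2$. By (4.10), the conditions of Theorem 4 hold once $\|h\|\ge C\rho$. Moreover $D_j\le n^{2/(4\bar\delta+1)}$, so $j\in\mathcal J$ for large $n$. For bounded $n$ we use $j=0$ and enlarge $C$.

This gives the upper bound in (i), and the bound $C\psi_{\delta,p}(L_p,L_p)$ for $\Psi_\alpha$. The latter is at most $C\psi_{\delta,p}(L+\ln\ln n,L)$. This is clear if $p<2$ or $L\ge\ln\ln n$. For $p=2$ it holds because the two exponents in $\psi_{\delta,p}$ coincide. For $p>2$ and $L<\ln\ln n$, the second exponent is strictly larger than the first, so the first term dominates. ∎

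### 4.8. Proof of the lower bounds in Theorem 5

We use Ingster's mixtures. To treat unequal $\alpha$ and $\beta$, we bound divergences in both directions, as in [17].

**A general bound.** Fix $s$, and let $\mathbb P_0$ correspond to $f=g=s/2$. Let $h_1,\dots,h_q$ have disjoint supports, with $|h_k|\le s/2$ and $n\int h_k^2/s\,d\nu=t$. Consider $f,g=(s\pm h)/2$, where $h=\sum_k\omega_kh_k$ and the signs $\omega_k$ are uniform. The likelihood ratio is $Z_h=\prod_{x\in N}(1+\varepsilon_x^0\eta(x))$, and
$$\mathbb E_0Z_hZ_{h'}=\exp\Big(n\int hh'/s\,d\nu\Big).\tag{4.11}$$
The mixture has likelihood ratio $\bar Z=\prod_k\bar Z_k$, where the $\bar Z_k=(Z_{h_k}+Z_{-h_k})/2$ are independent. By (4.11), $\mathbb E_0\bar Z_k^2=\cosh t$.

For the negative moment, put $\eta=h_k/s$. Then $\bar Z_k\ge\prod(1-\eta^2)^{1/2}$ and
$$\mathbb E_0[(\bar Z_k-1)^2\mid N]=\tfrac12\prod(1+\eta^2)+\tfrac12\prod(1-\eta^2)-1,$$
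the products being over $N$. We use $(1-\eta^2)^{-1/2}\le1+\eta^2\le5/4$ and $\mathbb E\prod u=\exp\int(u-1)d\sigma$. This gives
$$\mathbb E_0\bar Z_k^{-1}=1+\mathbb E_0\frac{(\bar Z_k-1)^2}{\bar Z_k}\le1+e^t\big(\cosh(5t/4)-1\big).$$
Both $\mathbb E_0\bar Z^2$ and $\mathbb E_0\bar Z^{-1}$ are therefore at most $\exp(Cq\min(t,t^2))$. If
$$q\min(t,t^2)\le c_1L\tag{4.12}$$
with $c_1$ small and universal, both are at most $(\alpha\wedge\beta)^{-1/4}$.

Now apply the Cauchy–Schwarz inequality to a level $\alpha$ test. If $\alpha\le\beta$, its average power is at most $\alpha^{3/8}<3/4$. If $\beta<\alpha$, its average second kind error is at least $(3/4)^2\beta^{1/4}>\beta$. In both cases, some choice of signs has second kind error above $\beta$.

**The perturbations.** Take a compactly supported orthonormal wavelet with more than $2\max_i\delta_i+1$ continuous derivatives [6]. After translating and compressing it by an integer factor, we get a function supported in $[0,1]$ whose normalized dyadic dilates and translates are orthonormal. Let $\phi_Q$ be the tensor product attached to a dyadic box $Q$.

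Given $D\ge1$, take $j_i=\lfloor(\bar\delta/\delta_i)\log_2D\rfloor$, so that $2^{-d}D\le D_j\le D$. Choose $q$ boxes of $\mathcal D_j$ in $[0,1]^d$, with union $G$ of volume $v=q/D_j$. Put
$$s=R'v^{-1/p}\mathbf 1_G,\qquad h=\rho q^{-1/2}\sum_Q\omega_Q\phi_Q .$$
Then $\|s\|_1\le\|s\|_p=R'$, $\|h\|=\rho$ and $t=n\rho^2v^{1/p}/(qR')$.

The supports being disjoint, $\|\partial_i^lh\|\le C\rho2^{lj_i}$ for $l\le l_i+1$. A shift by $x$ in direction $i$ thus changes $\partial_i^{l_i}h$ by at most $C\rho2^{l_ij_i}\min(1,2^{j_i}|x|)$ in norm. So $h$ lies in the Nikol'skii-Besov ball if $\rho\le cD^{-\bar\delta}$. Hölder's inequality in the Fourier domain gives the same for the Sobolev ball. Finally, $|h|\le s/2$ if $\rho\le cv^{1/2-1/p}$.

**Part (i).** For a small constant $\epsilon$, the two following choices satisfy these constraints.

* Take $q=D_j$, $D=(n/\sqrt L)^{2/(4\bar\delta+1)}$ and $\rho=\epsilon D^{-\bar\delta}$. Then $qt^2\le C\epsilon^4L$.
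* Take $q=1$, $D=(n/L)^{1/(2\delta^*+1/p)}$ and $\rho=\epsilon D^{-\delta^*}$. Then $t\le C\epsilon^2L$.

Both satisfy (4.12), and they give the two terms of $\psi_{\delta,p}(L,L)$. The constants are uniform when $\delta$ is replaced by $\gamma\delta$, $\gamma\in[1,2]$.

**Part (iii).** In view of (i), it remains to obtain the term $(\sqrt{\ln\ln n}/n)^{2\gamma\bar\delta/(4\gamma\bar\delta+1)}$ for some $\gamma$, when $n$ is large. As in [15, 24], we mix over scales.

Use the first choice above, with $\gamma\delta$ in place of $\delta$ and $\ln\ln n$ in place of $L$. The null law does not depend on $\gamma$. As $\gamma$ runs through $[1,2]$, the index $j_1$ takes $J\ge c\ln n$ values. Select one $\gamma$ for each value. Perturbations with different $j_1$ are orthogonal. By (4.11), the average of the $J$ mixture likelihood ratios has second moment at most
$$1+J^{-1}(\ln n)^{C\epsilon^4}\le2$$
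for small $\epsilon$ and large $n$. The average power is then at most $\sqrt{2\alpha}<3/4\le1-\beta$. Hence the test has second kind error above $\beta$ at one of these alternatives. ∎
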